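\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\proof}{\noindent{\it Proof.\/}\ }
\newcommand{\qed}{{\it Q.E.D.\/}\bigskip\par}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\begin{document}

\title{Monodromy and General Solution of\\
Non-Autonomous Elliptic Calogero-Moser Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
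Takasaki showed that the elliptic Calogero-Moser systems are isomonodromic
when the modulus is used as time. We solve the corresponding direct and
inverse monodromy problems for the untwisted and twisted models of every root
system and for the Inozemtsev model, with arbitrary complex couplings. The
monodromy matrices are obtained in closed form from the asymptotics at the
cusp. Conversely, every solution whose monodromy satisfies an explicit
non-resonance condition is given by Fourier series over the coroot lattice,
built from Barnes functions and power series with rational coefficients. The
series converge on the whole upper half plane. We also obtain connection
formulas between the cusps $i\infty$ and $0$. Formulas of this kind were
previously known in rank one and in type $A$.
\end{abstract}

\section{Introduction}

In 1999, Takasaki \cite{T} attached an isomonodromic system to each of the
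elliptic Calogero-Moser systems. For a simply laced root system it reads
\begin{equation}\label{ADE}
 2\pi i\frac{dq}{d\tau}=p,\quad
 2\pi i\frac{dp}{d\tau}=-\frac{\partial\cH}{\partial q},\quad
 \cH=\frac12p\cdot p-k^2\sum_{\alpha>0}\wp(\alpha\cdot q\mid1,\tau).
\end{equation}
His construction grew out of Manin's form of the sixth Painlev\'e equation
\cite{Ma} and the work of Levin and Olshanetsky \cite{LO}. It also covers the
non-simply laced models, their twisted versions and the Inozemtsev model. The
result says that certain monodromy matrices are constant. It leaves open what
these constants are, and how $q(\tau)$ is recovered from them.

Both questions have been studied thoroughly in rank one and in type $A$. For
the sixth Painlev\'e equation, Jimbo \cite{J} related the monodromy to the
asymptotics. Gamayun, Iorgov and Lisovyy \cite{GIL} discovered a Fourier series
for the tau function, which was proved in \cite{ILT,BS,GL}. For the type $A$
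systems on the torus, Bonelli, Del Monte, Gavrylenko and Tanzini \cite{BDGT}
found that the quantity with such a series is the tau function multiplied by a
theta function of $q(\tau)$. Del Monte, Desiraju and Gavrylenko gave a proof by
Fredholm determinants \cite{DDG} and treated modular transformations in rank
one \cite{DDG2}. The convergence of the sums over partitions that occur there
was studied by Le Floch \cite{LF}. Less is known for other root systems.
Bertola, Cafasso and Roubtsov \cite{BCR} related the Inozemtsev model to a
Fuchsian system. Bonelli, Globlek and Tanzini \cite{BGT} proposed a Fourier
ansatz for the non-autonomous Toda chains of all simple Lie algebras.

Our goal is to answer both questions for all the spinless models, with no
restriction on the couplings. We consider the solutions with
$q(\tau)=a\tau+b/2\pi i+o(1)$ as $\tau\to i\infty$, and shift $b$ by
logarithms of Gamma functions to obtain a parameter $\rho$. The results are the
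following.
\begin{enumerate}
\item Every monodromy matrix is an explicit product of matrices whose entries
are elementary functions of $a$ and $\rho$ (Theorem \ref{th:mon}).
\item The product of each Weyl invariant theta function of $q(\tau)$ with a
suitable tau function is a Fourier series in $\rho$, convergent for all
$\im\tau>0$ (Theorem \ref{th:four}). For (\ref{ADE}), with tau function $T$,
the simplest case is
\begin{gather*}
 T(\tau)\sum_{\eta\in Q^\vee}e^{2\pi i\eta\cdot q(\tau)+\pi i\tau\eta\cdot\eta}
 =\mathrm{const}\sum_{\eta\in Q^\vee}e^{\eta\cdot\rho}Z(a+\eta),\\
 Z(a)=e^{\pi i\tau a\cdot a}\prod_{\alpha>0}
 \frac{G(1+\alpha\cdot a+k)G(1+\alpha\cdot a-k)}{G(1+\alpha\cdot a)^2}
 \sum_{N\ge0}B_N(a)e^{2\pi iN\tau}.
\end{gather*}
Here $G$ is the Barnes function, $B_0=1$, and the $B_N$ are rational functions
computed by a recursion.
\item These series give every solution whose monodromy exponent $a$ satisfies
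$\alpha\cdot a,\ \alpha\cdot a\pm k\notin\Z$. For all solutions, including the
remaining ones, the left hand sides are holomorphic on the upper half plane
(Theorem \ref{th:gen}).
\item The asymptotic data at $\tau=i\infty$ and at $\tau=0$ are related by
explicit trigonometric equations (Theorem \ref{th:conn}).
\end{enumerate}

We use neither conformal blocks nor Fredholm determinants. The series is
derived from the equations of motion. Its Fourier structure comes from an
affine Weyl group symmetry, and its convergence from the maximum principle in
the variable $a$. Several ideas are borrowed. The product of a theta function
and a tau function is that of \cite{BDGT}. The reductions to rank one follow
the pattern of the Harish-Chandra series \cite{HO} and of the affine
Knizhnik-Zamolodchikov equation \cite{Che}. The use of affine Weyl symmetry is
modelled on the theory of integrable characters \cite{K}.

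Section 2 fixes the models and their Lax pair. Section 3 computes the
monodromy, and Section 4 constructs the Fourier series. Section 5 treats
general solutions and the connection problem, and Section 6 lists what remains
open. Two calculations are deferred to the appendices.

\section{Isomonodromic Systems Based on Root Systems}

\subsection{The models}

Let $R$ be a reduced irreducible root system in $V=\R^\ell$, with Weyl group
$W$, coroot lattice $Q^\vee$ and weight lattice $P$. Choose $W$-invariant
numbers $\nu_\alpha>0$ such that the vectors $\alpha'=\nu_\alpha\alpha$ form a
root system $R'$. Let $\Lambda$ be the weight lattice of $R'$. Put
$d_\alpha=2/(\nu_\alpha\,\alpha\cdot\alpha)$, so that
$\alpha'^\vee=d_\alpha\alpha$ and $\alpha^\vee=d_\alpha\alpha'$. For
$W$-invariant couplings $k_\alpha\in\C$ we consider the equations (\ref{ADE})
with
\begin{equation}\label{H}
 \cH=\frac12p\cdot p-\sum_{\alpha>0}\frac{2k_\alpha^2}{\alpha\cdot\alpha}\,
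 \wp(\alpha'\cdot q\mid1,\nu_\alpha\tau).
\end{equation}
The choice $\alpha'=\alpha$ gives the untwisted models, and
$\alpha'=\alpha^\vee$ gives the twisted models of D'Hoker and Phong \cite{DP}.

For the Inozemtsev model we take $R=C_\ell=\{\pm e_r\pm e_s,\pm2e_r\}$,
$\ell\ge1$, and $\alpha'=\alpha^\vee$, but $\Lambda=\Z^\ell$. The long roots of
this model will be called {\it special}. All other roots, in all models, are
{\it ordinary}. The term of (\ref{H}) with $\alpha=2e_r$ is replaced by
\begin{equation}\label{Ino}
 -\frac18\sum_{n,j\in\{0,1\}}c_\alpha(n,j)^2\,
 \wp\Bigl(q_r+\frac{j+n\tau}2\Bigm|1,\tau\Bigr),\quad
 c_\alpha(n,j)=k_\alpha(n,0)+(-1)^jk_\alpha(n,1).
\end{equation}
The four constants $k_\alpha(n,j)$, $n,j\in\Z/2\Z$, are arbitrary and do not
depend on $r$. This model contains the untwisted and the extended twisted
$BC_\ell$ models \cite[Section 3.3]{T}. For ordinary roots we put
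$k_\alpha(n,j)=k_\alpha$, so that $c_\alpha(n,0)=2k_\alpha$ and
$c_\alpha(n,1)=0$.

\subsection{Description by affine roots}

We use the variables $x=2\pi iq$ and $t=2\pi i\tau$, so $\re t<0$. A dot
denotes $d/dt$. An affine root $\beta=(\alpha,n)\in R\times\Z$ is the function
$\beta(a)=\alpha\cdot a+n$. It is called positive if it is positive on the
alcove
\[
 \mathfrak A=\{a\in V\mid 0<\alpha\cdot a<1\text{ for all }\alpha>0\}.
\]
The simple affine roots are $\beta_0,\dots,\beta_\ell$, and
$W_a=W\ltimes Q^\vee$ is the affine Weyl group. Since
$\alpha\cdot Q^\vee=2\Z$ for special $\alpha$, the numbers $k_\alpha(n,j)$
depend only on $j$ and on the $W_a$-orbit of $(\alpha,n)$.

Put $\beta'=\nu_\alpha(\alpha\cdot x+nt)$. By the trigonometric expansion of
$\wp$, the equations of motion are $\ddot x=\nabla U$, where
\begin{equation}\label{U}
 U=\sum_{\beta>0}f_\beta,\qquad
 f_\beta=\frac1{2\alpha\cdot\alpha}\left(
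 \frac{c_\alpha(n,0)^2}{4\sinh^2(\beta'/2)}
 -\frac{c_\alpha(n,1)^2}{4\cosh^2(\beta'/2)}\right).
\end{equation}
Along a solution we define $u$ and $\psi$, up to constants, by
\begin{equation}\label{upsi}
 \dot u=\frac12\dot x\cdot\dot x-U,\qquad
 \dot\psi=\sum_{\substack{\beta=(\alpha,n)>0\\ \alpha\text{ special},\ n\text{ odd}}}
 \frac{c_\alpha(1,1)}{8\cosh^2(\beta'/2)}.
\end{equation}
Since $(2\pi i)^2\dot u$ differs from $\cH$ by a function of $\tau$ alone,
$T=e^u$ is the tau function. Outside the Inozemtsev model we take $\psi=0$.

\subsection{Lax pair}

We work with a vector spectral parameter $w\in V_\C$. Dropping the index of
$\nu_\alpha$, define the Kronecker series
\begin{equation}\label{v}
 v_\alpha(y,\omega)=\frac2{\alpha\cdot\alpha}
 \Bigl(\sum_{n<0,\,j\le0}-\sum_{n\ge0,\,j>0}\Bigr)
 k_\alpha(n,j)\,e^{n\omega+\nu j(y+nt)} .
\end{equation}
It converges for $\re t<\re y<0$ and $0<\re\omega<-\nu\re t$, and it continues
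meromorphically in $(y,\omega)$. On vectors $(Y_g)_{g\in W}$ let $X=\diag(gx)$
and $(S_\alpha Y)_g=Y_{s_\alpha g}$. For $r=1,\dots,\ell$ put
\begin{equation}\label{LM}
\begin{split}
 L_r&=\dot X_r+\sum_{\alpha>0}\alpha_r\,
 v_\alpha(\alpha\cdot X,\alpha^\vee\cdot w)S_\alpha,\\
 M&=\frac12\sum_{\alpha>0}(\alpha\cdot\alpha)\,
 (\partial_yv_\alpha)(\alpha\cdot X,\alpha^\vee\cdot w)S_\alpha .
\end{split}
\end{equation}

\begin{proposition}\label{pr:lax}
Along any solution $x(t)$ the linear system
\begin{equation}\label{lin}
 \partial Y/\partial w_r=-L_rY,\qquad \partial Y/\partial t=-MY
\end{equation}
is compatible. If $Y(w,t)$ solves it, then so does
$e^{\mu\cdot X}Y(w+t\mu+2\pi i\eta,t)$ for $\mu\in\Lambda$ and $\eta\in P$.
\end{proposition}

This is essentially known. The $L_r$ are the classical elliptic Dunkl operators
\cite{BFV,EM}; see \cite{BCS,Cha} for the Lax pairs derived from them and
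\cite{TY} for the related KZB connection. Appendix A gives a proof that covers
all our models.

Write $w=t\theta+2\pi i\theta^*$ with $\theta,\theta^*\in V$. In these
coordinates the singular set of (\ref{lin}) does not depend on $t$. It is
contained in the union of the sets $\alpha'^\vee\cdot\theta\in\Z$,
$2\alpha^\vee\cdot\theta^*\in\Z$. Continuing a fundamental solution along a path
from a base point $(\theta_0,\theta_0^*)$ to
$(\theta_0+\mu,\theta_0^*+\eta)$, we get a constant monodromy matrix
$\mathsf T$:
\begin{equation}\label{T}
 e^{\mu\cdot X}Y(w+t\mu+2\pi i\eta,t)=Y(w,t)\,\mathsf T .
\end{equation}

The root type $L$-matrices of \cite{T} are restrictions of this system, up to a
linear change of the couplings. One sets $w=-2\pi iz\varpi$, where $\varpi$ is a
root ($\varpi=e_1$ in the Inozemtsev model), and takes vectors $Y_g$ that depend
only on $g^{-1}\varpi$. The roots orthogonal to $\varpi$ drop out of
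$\sum\varpi_rL_r$. Hence the monodromy along this line is a limit of the
monodromy along parallel lines, and its composition factors are among those of
the matrices (\ref{T}) for such lines.

\section{Solutions near the Cusp and Their Monodromy}

\subsection{Series solutions}

Put $\xi=(x,t,u)$, and give this space the quadratic form $x\cdot x-2tu$. For
linear forms $\lambda=(\mu,n,m)=\mu\cdot x+nt+mu$ the dual form is
$(\lambda,\lambda)=\mu\cdot\mu-2nm$. The reflections in the forms $\beta'$
define an action of $W_a$, in which $\eta\in Q^\vee$ acts by
\[
 (x,t,u)\mapsto(x+\eta t,\ t,\ u+\eta\cdot x+t\,\eta\cdot\eta/2).
\]
We have $s_\beta\lambda=\lambda-j_\beta(\lambda)\beta'$ with
\begin{equation}\label{j}
 j_{(\alpha,n)}(\mu,n_1,m)=d_\alpha(\alpha\cdot\mu-mn).
\end{equation}
Let $Q_+=\sum_r\Z_{\ge0}\beta_r'$, and let $|\gamma|$ be the sum of the
coefficients of $\gamma\in Q_+$. Since $R'$ is a root system, the lattice
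generated by $Q_+$ is $W_a$-stable. Therefore $\beta'\in Q_+$ for all $\beta>0$.

By (\ref{upsi}), $\ddot u=-\partial U/\partial t$. Thus $\ddot\xi=\nabla U$,
where the gradient now refers to the indefinite form. For $a,b\in V_\C$ consider
the free motion
\[
 \xi_0=(at+b,\ t,\ t\,a\cdot a/2).
\]
Write $\lambda(a)=\lambda(\dot\xi_0)=\mu\cdot a+n+m\,a\cdot a/2$. Then
$(g\lambda)(ga)=\lambda(a)$ for $g\in W_a$. We abbreviate $e^{\lambda(\xi_0)}$
to $e^\lambda$. The time derivative $D$ multiplies $e^\lambda$ by $\lambda(a)$.
The equation
\begin{equation}\label{rec}
 \xi=\xi_0+\chi,\qquad \chi=D^{-2}\,\nabla U(\xi_0+\chi),\qquad
 \chi=\sum_{\gamma\in Q_+\setminus0}\chi_\gamma(a)e^\gamma
\end{equation}
determines the $\chi_\gamma$ by recursion on $|\gamma|$. They have no
$t$-component. They are polynomial in the couplings and rational in $a$, and
their denominators are products of factors $\gamma_1(a)$ with
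$\gamma_1\in Q_+\setminus0$. We normalize $\psi$ to be a series of the same
kind.

For $0<\delta<1$ let $\|\sum c_\gamma e^\gamma\|_\delta=\sum|c_\gamma|
\delta^{|\gamma|}$, which is a Banach algebra norm. For $c>0$ let
\[
 \Omega_c=\{a\in V_\C\mid |\gamma(a)|\ge c\text{ for all }
 \gamma\in Q_+\setminus0\}.
\]
A point $a$ belongs to $\Omega_c$ if $\re a\in\overline{\mathfrak A}$, all
$|\beta_r'(a)|$ are at least $c$, and all but one of the $\re\beta_r'(a)$ are at
least $c$.

\begin{lemma}\label{le:est}
Fix $c>0$.
\begin{enumerate}
\item For small $\delta$, the norms $\|\chi\|_\delta$ and $\|\psi\|_\delta$ are
bounded on $\Omega_c$.
\item For every $\delta<1$ there is $H$ such that these norms are bounded on the
set of $a\in\Omega_c$ with $|\im\alpha\cdot a|\ge H$ for all $\alpha\in R$.
\end{enumerate}
\end{lemma}

\proof
The series $\Phi(\chi)=\nabla U(\xi_0+\chi)$ is a sum of terms
$e^{l\beta'}e^{l\beta'(\chi)}$, $\beta>0$, $l\ge1$, with coefficients of
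polynomial growth. As $\chi$ has no $t$-component,
$\|\beta'(\chi)\|\le C\|\chi\|$ uniformly in $\beta$. So $\Phi$ is bounded and
analytic on a ball that does not depend on $a$. On series without constant term
$\|D^{-1}\|\le1/c$. When $\delta\to0$, $\Phi$ tends to zero on a fixed ball, and
the contraction principle gives the first assertion for $\chi$.

For the second assertion write
$\Phi(\chi)=\Phi_0+\Phi_1\chi+O(\|\chi\|^2)$. Only the monomials $e^{l\beta'}$
occur in $\Phi_0$ and $\Phi_1$, and $|l\beta'(a)|\ge\nu_\alpha H$. Hence
$\|D^{-2}\Phi_0\|=O(H^{-2})$. One of $|\gamma(a)|$ and $|(\gamma+l\beta')(a)|$
is at least $\nu_\alpha H/2$, and the other is at least $c$. Hence also
$\|D^{-2}\Phi_1D^{-2}\|=O(H^{-2})$. The operator $N=D^{-2}\Phi_1$ is thus
bounded and $N^2$ is small, so $(1-N)^{-1}=(1+N)(1-N^2)^{-1}$ is uniformly
bounded. For large $H$ the equation
$\chi=(1-N)^{-1}D^{-2}(\Phi_0+O(\|\chi\|^2))$ has a solution of norm $O(H^{-2})$
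by the contraction principle. It agrees with the formal solution, which is
unique.

In both cases $\psi$ is obtained by applying $D^{-1}$ to a series of the same
type as $\Phi(\chi)$.
\qed

In particular, for $\re a\in\mathfrak A$ the series (\ref{rec}) converges for
large negative $t$. It gives a solution for which $x-at-b$ and $\dot x-a$ decay
exponentially as $t\to-\infty$.

\subsection{Monodromy matrices}

We call $a\in V_\C$ {\it regular} if none of the numbers $\alpha\cdot a$ and
$\alpha\cdot a\pm k_\alpha(n,j)$ is an integer. Put
\[
 \Gamma[y;k]=\frac{\Gamma(y+k)\Gamma(y-k)}{\Gamma(y)^2},\qquad
 \Gamma_{\alpha,j}(\sigma)=
 \Gamma\Bigl[\frac\sigma2;\frac{k_\alpha(0,j)}2\Bigr]
 \Gamma\Bigl[\frac{\sigma+1}2;\frac{k_\alpha(1,j)}2\Bigr].
\]
For an ordinary root the duplication formula gives
$\Gamma_{\alpha,j}(\sigma)=\Gamma[\sigma;k_\alpha]$, and we call this function
$\Gamma_\alpha$. For a special root we put
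$\Gamma_\alpha=(\Gamma_{\alpha,0}\Gamma_{\alpha,1})^{1/2}$. Define $\rho$ by
\begin{equation}\label{rho}
 b=\rho+\Delta(a),\qquad
 \Delta(a)=\sum_{\alpha>0}\alpha'^\vee\log\Gamma_\alpha(\alpha\cdot a).
\end{equation}
For special $\alpha$ we have $\alpha'^\vee\cdot\Lambda=2\Z$. Therefore
$e^{\mu\cdot\Delta(a)}$ is single valued for $\mu\in\Lambda$. It is finite and
non-zero at regular $a$.

Take $\theta_0$ off the walls $\alpha'^\vee\cdot\theta\in\Z$. After a small
deformation of a path, $\theta$ crosses the walls transversally and one at a
time, and $\theta^*$ is constant and generic near each crossing. At a crossing
choose the sign of $\alpha$ so that $\alpha'^\vee\cdot\theta$ increases through
the integer $j$, and put
\begin{gather*}
 l=\lfloor2\alpha^\vee\cdot\theta^*\rfloor,\qquad
 k_0=k_\alpha(0,j),\qquad k_1=(-1)^lk_\alpha(1,j),\\
 h(\sigma)=\frac{2\sin\frac\pi2(\sigma-k_0)\cos\frac\pi2(\sigma-k_1)}
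 {\sin\pi\sigma}.
\end{gather*}
We attach to the crossing the matrix $\mathsf R$ whose only non-zero entries
are, with $\sigma=\alpha\cdot ga$,
\begin{equation}\label{R}
\begin{split}
 \mathsf R_{g,g}&=\begin{cases}1&(g^{-1}\alpha>0),\\
 h(\sigma)h(-\sigma)&(g^{-1}\alpha<0),\end{cases}\\
 \mathsf R_{g,s_\alpha g}&=\bigl(h(\sigma)-e^{\pi i(k_0+k_1)/2}\bigr)\,
 e^{\pi il\sigma-j\alpha'\cdot g\rho}.
\end{split}
\end{equation}

\begin{theorem}\label{th:mon}
Let $a$ be regular with $\re a\in\mathfrak A$, and let $x(t)$ be the solution
(\ref{rec}). Then (\ref{lin}) has a fundamental solution whose monodromy along
any path from $(\theta_0,\theta_0^*)$ to $(\theta_0+\mu,\theta_0^*+\eta)$ is
\begin{equation}\label{mon}
 \mathsf T=\diag\bigl(e^{\mu\cdot g\rho-2\pi i\eta\cdot ga}\bigr)\,
 \mathsf R_N\cdots\mathsf R_1,
\end{equation}
where $\mathsf R_1,\dots,\mathsf R_N$ belong to the successive crossings.
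\end{theorem}

\proof
Since $\mathsf T$ is constant, we may let $t\to-\infty$ along the real axis. Put
$Y_g=e^{-ga\cdot w}\tilde Y_g$. The diagonal part of the equation for $\tilde Y$
is then exponentially small, and the $(g,s_\alpha g)$ entry is multiplied by
$e^{\sigma\alpha^\vee\cdot w}$. Note that $0<|\re\sigma|<1$.

Write $\alpha^\vee\cdot w=\nu jt+\omega$, where $j$ is the integer nearest to
$\alpha'^\vee\cdot\theta$, so that $|\re\omega|\le\nu|t|/2$. We have
$\alpha\cdot gx=\sigma t+\alpha\cdot gb+O(e^{-c|t|})$ for some $c>0$. By
(\ref{vsym}) and (\ref{vper}), the root $\alpha$ contributes to $d\tilde Y_g$
the term
\begin{equation}\label{lim}
 -\Bigl\{e^{\sigma\omega-j\alpha'\cdot gb}\Bigl(
 K\bigl(\omega;k_\alpha(0,j),k_\alpha(1,j)\bigr)\mp\frac{k_\alpha(0,j)}2\Bigr)
 +O(e^{-c|t|})\Bigr\}\tilde Y_{s_\alpha g}\,d\omega ,
\end{equation}
where $\pm$ is the sign of $\re\sigma$ and
\[
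 K(\omega;k_0,k_1)=\frac{k_0\cosh\omega+k_1}{2\sinh\omega}.
\]
The main term of (\ref{lim}) decays exponentially as $\re\omega\to\pm\infty$.

At the base point all coefficients are therefore exponentially small. By
Cauchy's estimate in $y$, so are those coming from $M$. Hence $\tilde Y$ has an
invertible limit at the base point, and we normalize this limit to be $1$.

The path has length $O(|t|)$. So the transport of $\tilde Y$ along it tends to
the ordered product, over the crossings, of the transports of the main terms of
(\ref{lim}) from $\re\omega=+\infty$ to $\re\omega=-\infty$, with
$\pi l<\im\omega<\pi(l+1)$. Shift $\omega$ by $\pi il$ and apply Appendix B. On
the pair $(g,s_\alpha g)$ with $g^{-1}\alpha>0$ the transport is
\begin{equation}\label{R0}
 \begin{pmatrix}
 \Gamma_{\alpha,j}(\sigma)^{-1}&
 \zeta\,\bigl(h(\sigma)-e^{\pi i(k_0+k_1)/2}\bigr)\\
 \zeta^{-1}\bigl(h(-\sigma)-e^{\pi i(k_0+k_1)/2}\bigr)&
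 h(\sigma)h(-\sigma)\Gamma_{\alpha,j}(\sigma)
 \end{pmatrix},
\end{equation}
where $\zeta=e^{\pi il\sigma-j\alpha'\cdot gb}$. Thus $\mathsf T$ is
$\diag(e^{\mu\cdot gb-2\pi i\eta\cdot ga})$ times the product of the matrices
(\ref{R0}).

It remains to remove the Gamma functions. For each root $\bar\alpha>0$ define
$n_{\bar\alpha}(J)$, $J\in\Z$, by $n_{\bar\alpha}(0)=1$ and
$n_{\bar\alpha}(J+1)=\Gamma_{\bar\alpha,J}(\bar\alpha\cdot a)\,n_{\bar\alpha}(J)$.
Between crossings, multiply $\tilde Y_g$ by
\[
 N_g(\theta)=\prod_{\bar\alpha>0}
 n_{\bar\alpha}\bigl(\lceil g\bar\alpha'^\vee\cdot\theta\rceil\bigr).
\]
This cancels $\Gamma_{\alpha,j}^{\pm1}$ on the diagonal of (\ref{R0}). Moreover
$N_g(\theta+\mu)=e^{\mu\cdot g\Delta}N_g(\theta)$ for $\mu\in\Lambda$, which
replaces $b$ by $\rho$ in the leftmost factor of $\mathsf T$. Finally, let
$\theta_1$ and $\theta_2=s_\alpha\theta_1+j\alpha'$ be mirror images close to
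the crossing point. Then
\[
 N_g(\theta_2)=e^{j\alpha'\cdot g\Delta}N_g(s_\alpha\theta_1)
 =e^{j\alpha'\cdot g\Delta}N_{s_\alpha g}(\theta_1)
\]
for all $g$. This replaces $b$ by $\rho$ in $\zeta$, and (\ref{R0}) becomes
(\ref{R}).
\qed

\section{Fourier Series and Affine Weyl Group Symmetry}

\subsection{The Fourier series}

A {\it level} is a number $m>0$ with $md_\alpha\in\Z$ for all $\alpha$. If
$\alpha'=\alpha^\vee$, the levels are the positive integers. For
$\mu_0\in\Lambda$ put
\begin{equation}\label{Theta}
 \Theta(x,t)=\sum_{\mu\in W\mu_0+mQ^\vee}e^{\mu\cdot x+t\,\mu\cdot\mu/2m}.
\end{equation}
These functions span the $W$-invariant theta functions of level $m$ on the
abelian variety $V_\C/(2\pi i\Lambda^*+tQ^\vee)$, where $\Lambda^*$ is the dual
lattice. They are sections of an ample line bundle. So for sufficiently
divisible $m$ they have no common zero, and their ratios determine $x$ modulo
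$W$ and the periods.

Let $\epsilon=1$ for the Inozemtsev model with $m$ odd, and $\epsilon=0$
otherwise. We study the function
\begin{equation}\label{F}
 F=\Theta(x(t),t)\,e^{mu+\epsilon\psi}.
\end{equation}
Recall that the Barnes function satisfies $G(1+y)=\Gamma(y)G(y)$. Put
$G[y;k]=G(1+y+k)G(1+y-k)/G(1+y)^2$ and $C_m(a)=\prod_{\alpha>0}C_{m,\alpha}$,
where
\[
 C_{m,\alpha}=G[\alpha\cdot a;k_\alpha]^{md_\alpha}
\]
for ordinary roots. For a special root $\alpha=2e_r$ we take
\begin{gather*}
 C_{m,\alpha}=\Gamma_+^{-\lfloor m/2\rfloor}\,\Gamma_-^{-\lceil m/2\rceil}
 \prod_{n,j\in\{0,1\}}G\Bigl[a_r+\frac n2;\frac{k_\alpha(n,j)}2\Bigr]^m,\\
 \Gamma_\pm=\frac{\Gamma\bigl(a_r+\frac12\pm\frac12k_\alpha(1,0)\bigr)\,
 \Gamma\bigl(a_r+\frac12\mp\frac12k_\alpha(1,1)\bigr)}{\Gamma(a_r+\frac12)^2}.
\end{gather*}

\begin{theorem}\label{th:four}
On the solution (\ref{rec}) the function (\ref{F}) has the expansion
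\begin{equation}\label{FB}
 F=\sum_{\mu\in\Lambda}e^{\mu\cdot b+t(\mu+ma)^2/2m}B_\mu(a,t),\qquad
 B_\mu(a,t)=\sum_{N\ge0}B_{\mu,N}(a)e^{Nt},
\end{equation}
where $N$ runs over an arithmetic progression depending on $\mu$.
\begin{enumerate}
\item The $B_{\mu,N}$ are polynomial in the couplings and rational in $a$, with
poles only on the hyperplanes $\alpha\cdot a\in\Z$.
\item The functions
$Z_\mu(a,t)=C_m(a)\,e^{\mu\cdot\Delta(a)+t(\mu+ma)^2/2m}B_\mu(a,t)$ satisfy
$Z_{\mu+m\eta}(a,t)=Z_\mu(a+\eta,t)$ for $\eta\in Q^\vee$. Consequently, for
regular $a$,
\begin{equation}\label{Kyiv}
 C_m(a)F=\sum_{\mu\in\Lambda/mQ^\vee}\ \sum_{\eta\in Q^\vee}
 e^{(\mu+m\eta)\cdot\rho}\,Z_\mu(a+\eta,t).
\end{equation}
\item The double series (\ref{FB}) converges absolutely and locally uniformly
for all $\re t<0$, all $b\in V_\C$, and all $a\in V_\C$ off the hyperplanes
$\alpha\cdot a\in\Z$.
\end{enumerate}
\end{theorem}

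Suppose that $\alpha'=\alpha^\vee$, as in the simply laced, twisted and
Inozemtsev models, and take $m=1$, $\mu_0=0$. Then only $\mu\in Q^\vee$ occur in
(\ref{FB}), and (\ref{Kyiv}) involves the single function $Z_0$. This gives the
formula in the introduction. The rest of this section proves the theorem.

\subsection{Action of a simple reflection}

The forms $(\mu,\mu\cdot\mu/2m,m)$ with $\mu\in W\mu_0+mQ^\vee$ make up one
$W_a$-orbit, and $\Theta e^{mu}$ is the sum of $e^{\lambda(\xi)}$ over it. The
orbit contains an element $\lambda_0$ with $j_{\beta_r}(\lambda_0)\le0$ for all
$r$, and it lies in $\lambda_0+Q_+$. Substituting (\ref{rec}), we get a formal
series
\[
 F=\sum_{\lambda\in\lambda_0+Q_+}F_\lambda(a)e^\lambda,\qquad F_{\lambda_0}=1.
\]
We put $F_\lambda=0$ for all other $\lambda$. In this subsection and the next,
the couplings are indeterminates. For $\beta=(\alpha,n)$ and $j\in\Z$ put
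\[
 A_\beta=\Bigl(1+\frac{k_\alpha(n,0)}{\beta(a)}\Bigr)
 \Bigl(1-\frac{k_\alpha(n,1)}{\beta(a)}\Bigr),\qquad
 \Psi_\beta(a,j)=A_\beta^{\lceil j/2\rceil}A_{-\beta}^{\lfloor j/2\rfloor}.
\]

\begin{lemma}\label{le:wall}
Let $\beta$ be a simple affine root. Then
\begin{equation}\label{wall}
 F_\lambda(a)=\Psi_\beta\bigl(a,j_\beta(\lambda)\bigr)\,
 F_{s_\beta\lambda}(s_\beta a).
\end{equation}
If $|j_\beta(\lambda_1)|\le J$ for all $\lambda_1\in\lambda+\Z\beta'$ with
$F_{\lambda_1}\ne0$, then the pole of $F_\lambda$ along $\beta(a)=0$ has order
at most $2J$.
\end{lemma}

\proof
Put $z=e^{\beta'}$ and $s=\beta'(a)=\nu\beta(a)$. We grade series by their
degree in the $e^{\beta_r'}$ other than $z$. The sign $\perp$ denotes the
component orthogonal to $\beta'$, so that
$\lambda=\lambda^\perp+j_\beta(\lambda)\beta'/2$.

{\it Step 1. Polynomial form of the equations.} Let $y=\beta'(\xi)$,
$\phi=2\cosh(y/2)$ and $\kappa=(\beta',\beta')$. The reflection $s_\beta$
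permutes the positive affine roots other than $\beta$. So $U_1=U-f_\beta$ has
positive degree, and each of its homogeneous parts is a finite sum of
exponentials $e^{\gamma^\perp(\xi)}$ times polynomials in $\phi$. If $\alpha$ is
special, these polynomials are even, by (\ref{j}). Define
\[
 \cE=\dot y^2-2\kappa f_\beta,\qquad
 \psi_\beta=D^{-1}\bigl(\nu c_\alpha(n,1)\phi^{-2}\bigr),\qquad
 \phi^\pm=\phi\,e^{\pm\psi_\beta}.
\]
For ordinary $\alpha$ we have $\phi^+=\phi^-=\phi$. From
\[
 2\kappa f_\beta=\nu^2\Bigl(\frac{c_\alpha(n,0)^2}{\phi^2-4}
 -\frac{c_\alpha(n,1)^2}{\phi^2}\Bigr),\qquad
 \ddot\phi=\frac\phi4\dot y^2+\kappa\frac{\phi^2-4}4\,\partial_\phi(f_\beta+U_1)
\]
we get $\ddot\phi=\cE\phi/4-\nu^2c_\alpha(n,1)^2\phi^{-3}
+\kappa(\phi^2-4)\partial_\phi U_1/4$. The term with $\phi^{-3}$ disappears when
we pass to $\phi^\pm$. The result is
\begin{equation}\label{poly}
 \ddot\phi^\pm=\Bigl(\frac\cE4+\kappa\frac{\phi^2-4}{4\phi}\,\partial_\phi U_1\Bigr)
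 \phi^\pm,\qquad
 \dot\cE=2\kappa\dot\phi\,\partial_\phi U_1,\qquad
 \ddot\xi^\perp=(\nabla U_1)^\perp .
\end{equation}
Since $\phi^2=\phi^+\phi^-$, each homogeneous part of $U_1$ contributes a
polynomial in $\phi^\pm$, $\dot\phi^\pm$ and the $e^{\gamma^\perp(\xi)}$ to the
right hand sides. Let $\psi_1=\psi-\psi_\beta$ if $\beta$ occurs in
(\ref{upsi}), and $\psi_1=\psi$ otherwise. Then $\dot\psi_1$ has the same form
as $U_1$.

In degree zero we have $\chi^\perp=0$, $\psi_1=0$, $\cE=s^2$ and
$(D^2-s^2/4)\phi^\pm=0$. The first step of (\ref{rec}) gives the coefficient
$2k_\alpha(n,0)k_\alpha(n,1)/\beta(a)^2$ of $z$ in $y$. The coefficient of $z$
in $\psi_\beta$ is $c_\alpha(n,1)/\beta(a)$. Hence the degree zero parts of
$\phi^\pm$ are
\[
 \phi_0^\pm=z^{-1/2}+A_{\pm\beta}\,z^{1/2}.
\]

{\it Step 2. Higher degrees.} Let $\cO$ be the ring of rational functions of $a$
and the couplings that are $s_\beta$-invariant and have no pole along
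$\beta(a)=0$. Give $\phi_0^\pm$ and $\dot\phi_0^\pm$ the charge $\pm1$. Let
$\cB_N^e$ be the $\cO$-span of the products of an exponential
$e^{\gamma^\perp}$, with $\gamma\in Q_+$ of degree $N$, and a monomial of charge
$e$ in these four quantities. For ordinary $\alpha$, charges are to be ignored
in this step.

The module $\cB_N^e$ is stable under $D$. We claim that $D$ and
$D_1=D^2-s^2/4$ are invertible on it for $N\ge1$. A product as above, with at
most $J$ factors, is annihilated by
\[
 \prod_{|j|\le J}\bigl(D-\gamma^\perp(a)-js/2\bigr)
 \quad\text{and by}\quad
 \prod_{|j|\le J}\bigl(D_1-(\gamma^\perp(a)+js/2)^2+s^2/4\bigr).
\]
These polynomials in $D$ and $D_1$ are even in $s$, so their coefficients lie in
$\cO$. On $\beta(a)=0$ their constant terms are, up to sign, powers of
$\gamma(a)$, and $\gamma(a)>0$ inside the corresponding face of $\mathfrak A$.
So the constant terms are units of $\cO$, which proves the claim. Both operators
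are also injective on all formal series of degree $N$.

Now use (\ref{poly}) and induction on $N$. First, the degree $N$ parts of $\cE$,
$\chi^\perp$ and $\psi_1$ lie in $\cB_N^0$, because the right hand sides of
their equations involve only lower degrees. Then the degree $N$ part of
$\phi^\pm$ lies in $\cB_N^{\pm1}$.

{\it Step 3. The coefficients of $F$.} The function $\Theta e^{mu}$ is a sum of
exponentials $e^{\lambda^\perp(\xi)}$ times polynomials in $\phi$. For special
$\alpha$ these polynomials have the parity of $mn$. So they are odd exactly when
$e^{\epsilon\psi}$ contains the factor $e^{\psi_\beta}$. By Step 2, the part
\[
 p=\sum_jp_j(a)z^{j/2},\qquad p_j=F_{\lambda^\perp+j\beta'/2},
\]
of $F$ that multiplies $e^{\lambda^\perp}$ is a polynomial over $\cO$ in
$\phi_0^\pm,\dot\phi_0^\pm$. It has charge $e\in\{0,1\}$ with $e\equiv j$
modulo $2$. For ordinary $\alpha$ this can be arranged by labelling the factors,
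since $\phi_0^+=\phi_0^-$.

The relation
\[
 p_j(a)=A_\beta^{(j+e)/2}A_{-\beta}^{(j-e)/2}\,p_{-j}(s_\beta a)
\]
holds for each of the four generators, with $e$ its charge. It is preserved
under products and under $\cO$-linear combinations. This proves (\ref{wall}).

For the poles put $\varphi=\phi_0^+\phi_0^-$. We have
\[
 \dot\phi_0^+\phi_0^--\phi_0^+\dot\phi_0^-=2\nu c_\alpha(n,1),\qquad
 4\dot\phi_0^+\dot\phi_0^-=s^2(\varphi-4)+4\nu^2k_\alpha(n,0)k_\alpha(n,1).
\]
By these relations, $p$ is an $\cO$-linear combination of
$\varphi^l,\varphi^l\dot\varphi$ if $e=0$, and of
$\varphi^l\phi_0^+,\varphi^l\dot\phi_0^+$ if $e=1$. For each $J_1\ge1$ of the
right parity, exactly two of these elements have degree $J_1$ in the generators.
Their pairs of coefficients at $z^{\pm J_1/2}$ are linearly independent. So only
elements of degree at most $J$ occur in $p$. Each generator has a pole of order
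at most two along $\beta(a)=0$, and the bound follows.
\qed

\subsection{Poles and quasi-periodicity}

Applying (\ref{wall}) along a reduced expression of $g\in W_a$ gives
\begin{equation}\label{coc}
 F_\lambda(a)=F_{g\lambda}(ga)\prod_{\beta>0,\ g\beta<0}
 \Psi_\beta\bigl(a,j_\beta(\lambda)\bigr).
\end{equation}
In particular the set of $\lambda$ with $F_\lambda\neq0$ is $W_a$-stable. Write
$|\lambda|=1+|\lambda-\lambda_0|$ for such $\lambda$, and let $\lambda_1$
minimize this number in the orbit of $\lambda$. Then
$j_{\beta_r}(\lambda_1)\le0$ for all $r$. Since $(\lambda_0,\lambda_0)=0$,
\begin{equation}\label{par}
 (\lambda,\lambda)=(\lambda_1-\lambda_0,\lambda_1+\lambda_0)\le0 .
\end{equation}
Thus $\lambda=(\mu,\mu\cdot\mu/2m+N,m)$ with $N\ge0$, and (\ref{FB}) holds with
$B_{\mu,N}=F_\lambda$.

The number $|\lambda|$ is an affine function of $(\mu,n)$ that increases with
$n$. By (\ref{par}), $|\mu|=O(|\lambda|^{1/2})$, and $1+n$ is comparable to
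$|\lambda|$. For fixed $g$ and $\beta$ it follows that
\begin{equation}\label{sqrt}
 |g\lambda|=|\lambda|+O(|\lambda|^{1/2}),\qquad
 j_\beta(\lambda)=O(|\lambda|^{1/2}).
\end{equation}

The poles of $F_\lambda$ lie on complexified real hyperplanes that do not depend
on the couplings and do not meet $\mathfrak A$. A real hyperplane that is not of
the form $\alpha\cdot a\in\Z$ meets some open alcove $g^{-1}\mathfrak A$, so
(\ref{coc}) shows that it is not a pole. This proves assertion 1.

We also need the following bound:
\begin{equation}\label{ord}
 \text{the pole of $F_\lambda$ along a fixed hyperplane has order }
 O(|\lambda|^{1/2}).
\end{equation}
For a wall of $\mathfrak A$, apply (\ref{par}) to the string
$\lambda+\Z\beta'$. It shows that we can take
$J^2=j_\beta(\lambda)^2-4(\lambda,\lambda)/\kappa=O(|\lambda|)$ in Lemma
\ref{le:wall}. The general case follows by (\ref{coc}) and (\ref{sqrt}).

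Next let $g$ be the translation $a\mapsto a+\eta$. Since
$\Psi_{-\beta}(a,-j)=\Psi_\beta(a,j)^{-1}$, formula (\ref{coc}) becomes
\begin{equation}\label{tr}
 B_{\mu+m\eta}(a,t)=B_\mu(a+\eta,t)\prod_{\alpha>0}\prod_{n=0}^{\alpha\cdot\eta-1}
 \Psi_{(\alpha,n)}\bigl(a,\ d_\alpha(\alpha\cdot\mu+m(\alpha\cdot\eta-n))\bigr).
\end{equation}
For $l<0$, the symbol $\prod_{n=0}^{l-1}$ means the inverse of
$\prod_{n=l}^{-1}$. For integers $l,m_1,m_2$ the functional equations of
$\Gamma$ and $G$ give
\begin{equation}\label{GG}
 \prod_{n=0}^{l-1}(y+n)^{m_1+m_2(l-n)}
 =\frac{\Gamma(y+l)^{m_1}\,G(1+y+l)^{m_2}}{\Gamma(y)^{m_1+m_2l}\,G(1+y)^{m_2}} .
\end{equation}
For an ordinary root, $\Psi_\beta(a,j)=(1-k_\alpha^2/\beta(a)^2)^j$. We apply
(\ref{GG}) with $y=\alpha\cdot a\pm k_\alpha$ and with $y=\alpha\cdot a$.

For a special root $2e_r$, put $I_l=\mu_r+m(\eta_r-l)$. The factor with $n=2l$
is $(A_\beta A_{-\beta})^{I_l}$. The factor with $n=2l+1$ is
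$(A_\beta A_{-\beta})^{I_l}A_\beta^{-\lfloor m/2\rfloor}
A_{-\beta}^{-\lceil m/2\rceil}$. We apply (\ref{GG}) to the powers $I_l$. The
product of the $A_{\pm\beta}$ over odd $n$ is
$\Gamma_\pm(a+\eta)/\Gamma_\pm(a)$.

Altogether, the product in (\ref{tr}) equals
\[
 \frac{C_m(a+\eta)\,e^{\mu\cdot\Delta(a+\eta)}}
 {C_m(a)\,e^{(\mu+m\eta)\cdot\Delta(a)}},
\]
which is assertion 2.

\subsection{Convergence on the whole half plane}

We now fix the couplings. Let $V^\circ$ be the complement in $V_\C$ of the
hyperplanes $\alpha\cdot a\in\Z$. We shall prove that
\begin{equation}\label{sub}
 \limsup_{|\lambda|\to\infty}\ \sup_{a\in E}|F_\lambda(a)|^{1/|\lambda|}\le1
 \qquad\text{for every compact }E\subset V^\circ.
\end{equation}
This implies assertion 3, because
$|e^\lambda|=\exp(n\re t+O(|\lambda|^{1/2}))$ and the number of $\lambda$ with
given $|\lambda|$ grows polynomially.

We use Hartogs' lemma in the following form. {\it Let $f_n$ be holomorphic
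functions with $|f_n|\le C^n$ locally uniformly, and suppose that
$\limsup|f_n|^{1/n}\le1$ almost everywhere. Then this bound holds uniformly on
compact sets.} Indeed, the subharmonic functions $n^{-1}\log^+|f_n|$ tend to
zero in $L^1_{\rm loc}$, hence locally uniformly by the mean value inequality.

The bounds of Lemma \ref{le:est} hold for $e^{-\lambda_0}F$ as well. On the
orbit of $\lambda_0$, the norm of $\lambda(\chi)$ grows at most linearly in
$\mu$, whereas $|\lambda|$ grows quadratically. Combining this with (\ref{coc})
and (\ref{sqrt}) gives
\begin{equation}\label{bd}
 |F_\lambda(a)|\le\delta^{-|\lambda|}\exp O(|\lambda|^{1/2})
\end{equation}
uniformly on any compact set with the following two properties. All $A_\beta$
are finite and non-zero on it, and each of its points is moved by one of
finitely many $g\in W_a$ into a region where Lemma \ref{le:est} applies with the
given $\delta$.

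Let $\Sigma\subset V$ be the union of the faces of codimension at least two of
all alcoves.

{\it A local exponential bound.} Given $a_*\in V^\circ$, take a small complex
disc in $V^\circ$ centred at $a_*$, with generic direction and radius. On its
boundary circle the $A_\beta$ do not vanish. Also $\re a\notin\Sigma$ there,
because a generic real plane through $\re a_*$ meets $\Sigma$ locally at most in
that point. (For $\ell=1$, $\Sigma$ is empty.) By the first part of Lemma
\ref{le:est}, (\ref{bd}) holds near the circle for some $\delta$. The maximum
principle on parallel discs gives $|F_\lambda|\le C^{|\lambda|}$ near $a_*$.

{\it The sharp bound almost everywhere.} Fix $\eta\in Q^\vee$ orthogonal to no
root. For almost all $a_0\in V_\C$, the real line $\re a_0+\R\eta$ misses
$\Sigma$, and none of the numbers $\re\alpha\cdot a_0$ and
$\re(\alpha\cdot a_0\pm k_\alpha(n,j))$ is an integer. The line is invariant
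under translation by $\eta$, so its distance from $\Sigma$ is positive.

Let $\varepsilon>0$, and consider $F_\lambda(a_0+s\eta)$ on the rectangle
$|\re s|\le S$, $|\im s|\le H$, with $S$ an integer. By the second part of Lemma
\ref{le:est} we can choose $H$, independent of $S$, so that (\ref{bd}) holds on
the horizontal sides with $\delta=e^{-\varepsilon}$. By the first part,
(\ref{bd}) holds on the vertical sides with some $\delta=\delta_0$ independent
of $S$. Now fix $S$ so that $\varepsilon S^2/H^2\ge-\log\delta_0$.

Let $s_1,\dots,s_l$ be the points of the rectangle where
$a_0+s\eta\notin V^\circ$. They are non-zero. By (\ref{ord}), for a suitable $C$
the function
\[
 F_\lambda(a_0+s\eta)\,\exp\bigl(-\varepsilon|\lambda|s^2/H^2\bigr)
 \prod_{r=1}^l(s-s_r)^{\lceil C|\lambda|^{1/2}\rceil}
\]
is holomorphic on the rectangle. On all four sides it is bounded by
$\exp(2\varepsilon|\lambda|+O(|\lambda|^{1/2}))$. The maximum principle at $s=0$
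gives $\limsup|F_\lambda(a_0)|^{1/|\lambda|}\le e^{2\varepsilon}$.

Since $\varepsilon$ is arbitrary, Hartogs' lemma yields (\ref{sub}). This
completes the proof of Theorem \ref{th:four}. \qed

\section{General Solution and Connection Problem}

\subsection{Traces of the monodromy}

We single out two families of paths. In the first, $\theta$ is fixed off the
walls and $\theta^*$ moves by $\eta\in P$. The trace of (\ref{mon}) is then
\[
 \cS_\eta(a)=\sum_{g\in W}e^{-2\pi i\eta\cdot ga}.
\]
In the second, $\theta^*$ is a fixed small vector in the open dominant chamber,
and $\theta$ runs along a generic segment from $\theta_0$ to $\theta_0+\mu$,
with $\mu\in\Lambda$ dominant. All crossings have $l=0$. We denote the trace of
(\ref{mon}) by $\cT_\mu(a,\rho)$. These formulas define rational functions on
the algebraic torus
\[
 \mathbb T=V_\C/2Q^\vee\times V_\C/2\pi i\Lambda^*,
\]
with no poles where $a$ is regular.

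\begin{lemma}\label{le:prop}
Suppose that $a_n$ tends to a regular point, and that $\cT_\mu(a_n,\rho_n)$ is
bounded for each dominant $\mu$. Then $\re\rho_n$ is bounded.
\end{lemma}

\proof
A term of the $(g,g)$ entry of (\ref{mon}) is given by the set of crossings at
which an off-diagonal entry is taken. The product of the corresponding linear
reflections must be $1$. By (\ref{R}), the term is a multiple of
$e^{\mu_1\cdot g\rho}$, where $\mu_1$ is the displacement of the path obtained
by folding the segment at these walls. The folded path has velocities in $W\mu$.
So $\mu_1$ lies in the convex hull of $W\mu$, and it is a vertex only if there
is no fold.

The term without folds is $e^{g^{-1}\mu\cdot\rho}$ times a product of factors
$h(\sigma)h(-\sigma)$. This product is non-zero for regular $a$. It depends only
on $g^{-1}\mu$, because the walls of a special root are crossed for an even
number of consecutive $j$. Thus every vertex occurs in $\cT_\mu$ with a non-zero
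coefficient.

If $\re\rho_n$ is unbounded, pass to a subsequence tending to infinity with a
limit direction. Choose a dominant $\mu\ne0$ with the same stabilizer as the
dominant conjugate of this direction. Then a single vertex term dominates
$\cT_\mu(a_n,\rho_n)$ and tends to infinity, which is a contradiction.
\qed

\subsection{Arbitrary solutions}

For an arbitrary local solution $x(t)$ we write
$\cF_\Theta(t)=\Theta(x(t),t)e^{mu+\epsilon\psi}$. We reserve the notation
$F_\Theta(a,\rho,t)$ for the series of Theorem \ref{th:four}.

\begin{theorem}\label{th:gen}
Let $x(t)$ be any local solution.
\begin{enumerate}
\item Every $\cF_\Theta$ extends holomorphically to $\re t<0$.
\item There is $a\in V_\C$, unique modulo $W_a$, such that the monodromy along
the paths of the first family has the traces $\cS_\eta(a)$. It is regular for
almost all initial data.
\item If $a$ is regular, then for a suitable representative $a$ and a suitable
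$\rho$ the following holds. For each level $m$, the vector functions
$(\cF_\Theta(t))$ and $(F_\Theta(a,\rho,t))$, indexed by the $\Theta$ of level
$m$, are linearly dependent over $\C$. For sufficiently divisible $m$ both are
non-zero, so that
\[
 \bigl[\Theta(x(t),t)\bigr]_\Theta=\bigl[F_\Theta(a,\rho,t)\bigr]_\Theta
\]
in projective space.
\end{enumerate}
\end{theorem}

\proof
Let $\cP$ be the connected manifold of initial data $(x,\dot x,t_0)$. The traces
of the monodromy are holomorphic functions on $\cP$.

For fixed regular $a$, Lemma \ref{le:prop} shows that the common level sets of
the $\cT_\mu$ are compact subvarieties of $V_\C/2\pi i\Lambda^*$. They are
therefore finite. So we can select $\ell$ of the $\cS_\eta$ and $\ell$ of the
$\cT_\mu$ that define a dominant map from the regular part of $\mathbb T$ to
$\C^{2\ell}$. Over the complement of a hypersurface $\mathcal D$, this map is a
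finite unramified covering. Let $I:\cP\to\C^{2\ell}$ be given by the same
$2\ell$ traces.

By Theorem \ref{th:mon}, the map from $(a,\rho,t_0)$ to the initial data of the
solution (\ref{rec}) is locally biholomorphic at generic points. So $a$ and
$\rho$ are holomorphic functions on a non-empty open subset of $\cP$. On that
subset all traces of the two families equal $\cS_\eta(a)$ and $\cT_\mu(a,\rho)$,
and
\begin{equation}\label{cross}
 \cF_\Theta(t)\,F_{\Theta'}(a,\rho,t_1)=F_\Theta(a,\rho,t)\,\cF_{\Theta'}(t_1)
\end{equation}
for $\Theta,\Theta'$ of equal level and $t,t_1$ near $t_0$.

By path lifting, $(a,\rho)$ continues analytically, with $a$ regular, along
every path in the connected set $\cP^\circ=\cP\setminus I^{-1}(\mathcal D)$. The
series converge for all regular $a$ and all $\re t<0$, so these identities
persist. Moreover $F_{\Theta'}(a,\rho,t_0)$ does not vanish identically, being
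the continuation of a non-zero germ. Hence assertion 1 holds for almost all
initial data.

Near an arbitrary point of $\cP$, expand $\cF_\Theta$ in a coordinate that maps
the half plane onto the unit disc and vanishes at the initial time of that
point. The Taylor coefficients are holomorphic in the initial data, and they
satisfy the hypotheses of Hartogs' lemma. This proves assertion 1.

Now approximate a given point of $\cP$ by points of $\cP^\circ$, with parameters
$(a_n,\rho_n)$. By (\ref{Kyiv}), the identities above depend only on the class
of $(a_n,\rho_n)$ in $\mathbb T$. The numbers $\cS_\eta(a_n)$ are bounded, and
the $\cS_\eta$ generate the coordinate ring of $V_\C/W_a$. So we may assume
$a_n\to a$, and assertion 2 follows. If $a$ is regular, then by Lemma
\ref{le:prop} we may also assume $\rho_n\to\rho$. Then (\ref{cross}) holds in the
limit, which is the linear dependence.

It remains to find a non-zero series. Choose $g\in W_a$ with
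$\re ga\in\overline{\mathfrak A}$. In the open face containing $\re ga$, choose a
point $a_1$ of $\mathbb Q\otimes Q^\vee$. For sufficiently divisible $m$ we can
take $\lambda_0=(-ma_1,m\,a_1\cdot a_1/2,m)$. This form is orthogonal to the
$\beta_r'$ that vanish on the face, and those $\beta_r'$ span a positive
definite subspace. By (\ref{par}), if $F_{\lambda_0+\gamma}\ne0$ with
$\gamma\ne0$, then $\gamma$ involves some other $\beta_r'$. Hence
$\re\gamma(ga)>0$. So the term $\lambda=g^{-1}\lambda_0$ dominates
$F_\Theta(a,\rho,t)$ as $t\to-\infty$. Its coefficient is non-zero by
(\ref{coc}).
\qed

\subsection{Connection between two cusps}

Put $\tilde\tau=-1/\tau$ and $\tilde q=q/\tau$. By the modular property of
$\wp$, the function $\tilde q(\tilde\tau)$ solves the equations of the {\it dual
model}. For (\ref{H}) this is the model with $R$ and $R'$ interchanged and the
same $k_\alpha$. For the Inozemtsev model it is the same model with
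$\tilde c_\alpha(n,j)=c_\alpha(j,n)$ on the special roots. In all cases $P$ and
$\Lambda$ are interchanged.

\begin{theorem}\label{th:conn}
Take the solution (\ref{rec}) with parameters $(a,\rho)$. Suppose that an
analytic continuation of it is transformed into the solution (\ref{rec}) of the
dual model with parameters $(\tilde a,\tilde\rho)$, up to the affine Weyl group
of that model. If $a$ and $\tilde a$ are regular, then for all dominant
$\mu\in\Lambda$ and $\eta\in P$
\[
 \sum_{g\in W}e^{-2\pi i\mu\cdot g\tilde a}=\cT_\mu(a,\rho),\qquad
 \sum_{g\in W}e^{2\pi i\eta\cdot ga}=\tilde\cT_\eta(\tilde a,\tilde\rho).
\]
The first set of equations determines $\tilde a$ uniquely.
\end{theorem}

\proof
Put $Y=e^{-w\cdot X/t}Y'$ and $\tilde w=w/\tau$. The diagonal part of
$\sum L_rdw_r$ becomes $(\dot X-X/t)\cdot dw=(d\tilde X/d\tilde t)\cdot
d\tilde w$. The kernel $v_\alpha(y,\omega)$ is multiplied by $e^{y\omega/t}$. By
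(\ref{vper}) and (\ref{vres}), the resulting term has, as a function of $y$, the
same multipliers, poles and residues as the corresponding term of the dual
model. So the two terms coincide, and $Y'$ solves the dual equations in
$\tilde w$.

We have $\tilde\theta=-\theta^*$ and $\tilde\theta^*=\theta$. Thus a path of the
second family for either model is a path of the first family for the other. The
gauge factor supplies the exponential in (\ref{T}).

The affine Weyl group does not change the traces. Its elements act on the
equations in $w$ by permutations and by the gauge transformations
$\diag(e^{-g\eta_1\cdot w})$, $\eta_1\in Q^\vee$. The equations now follow from
Theorem \ref{th:mon}, applied to both models. The first set determines
$\tilde a$ modulo the affine Weyl group, and $\re\tilde a$ lies in the open
alcove.
\qed

\section{Conclusion}

For all spinless models we have computed the monodromy whose constancy was shown
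in \cite{T}, and we have recovered the solution from it by series that converge
for every modulus. The exceptional root systems and independent couplings for
long and short roots required no separate treatment.

Three things are not achieved here. First, the coefficients $B_{\mu,N}$ are
given by the recursion (\ref{rec}) rather than by a closed formula. In type $A$
they are related to sums over partitions \cite{BDGT,DDG}. It is natural to
expect a relation to instanton counting for the other twisted models, but we
have not proved one. Second, for solutions with non-regular exponent we obtain
holomorphic continuation but no Fourier series. Third, we have not treated the
spin models of \cite{T}, whose limit at the cusp involves a Fuchsian system that
is in general not rigid.

\appendix

\section{Proof of Proposition \ref{pr:lax}}

\subsection{Properties of $v_\alpha$}

We drop the index $\alpha$. Separating the terms with $nj=0$ in (\ref{v}) gives
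\begin{equation}\label{vsym}
\begin{split}
 \frac{\alpha\cdot\alpha}2\,v={}&K\bigl(\omega;k(0,0),k(1,0)\bigr)
 +K\bigl(\nu y;k(0,0),k(0,1)\bigr)\\
 &-2\sum_{n,j\ge1}k(n,j)e^{\nu njt}\sinh(n\omega+\nu jy)
\end{split}
\end{equation}
for $|\re y|<|\re t|$ and $|\re\omega|<\nu|\re t|$. So
$v(-y,-\omega)=-v(y,\omega)$, and the terms of (\ref{LM}) do not depend on the
sign of $\alpha$. Summing (\ref{v}) first over $j$, or first over $n$, gives,
with $\zeta_n=e^{\nu(y+nt)}$,
\begin{align*}
 (\alpha\cdot\alpha)\,v&=\sum_{n\in\Z}e^{n\omega}
 \Bigl(\frac{c(n,0)\zeta_n}{\zeta_n-1}+\frac{c(n,1)\zeta_n}{\zeta_n+1}\Bigr)\\
 &=\sum_{j\in\Z}e^{\nu jy}
 \Bigl(2K\bigl(\omega+\nu jt;k(0,j),k(1,j)\bigr)-k(0,j)\Bigr).
\end{align*}
Let $v^{n,j}$ denote $v$ with the arguments of $k(\cdot,\cdot)$ shifted by
$(n,j)$. Then $v$ has period $2\pi i/\nu$ in $y$ and period $2\pi i$ in
$\omega$, and
\begin{equation}\label{vper}
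 v(y+nt,\omega)=e^{-n\omega}v^{n,0}(y,\omega),\qquad
 v(y,\omega+\nu jt)=e^{-\nu jy}v^{0,j}(y,\omega).
\end{equation}
Its poles in $y$ are simple, with
\begin{equation}\label{vres}
 \operatorname*{Res}_{y=\pi ij/\nu-nt}v=\tfrac12d_\alpha\,c(n,j)\,e^{n\omega}.
\end{equation}
Term by term, $v$ satisfies the heat equation
$\partial_tv=\partial_y\partial_\omega v$ used in \cite{T}. Finally,
$v(y,\omega)v(-y,\omega)$ is an even elliptic function of $y$ with poles only at
half periods. Comparing principal parts, we find that
\begin{equation}\label{vv}
 \tfrac12(\alpha\cdot\alpha)\,v(y,\omega)v(-y,\omega)+\sum_{n\in\Z}f_{(\alpha,n)}
 \quad\text{does not depend on }y=\alpha\cdot x.
\end{equation}

\subsection{The Lax equations}

We follow \cite{BFV,Cha}. Write
$v_\alpha[x]=v_\alpha(\alpha\cdot x,\alpha^\vee\cdot w)$, and consider the
operators
\[
 \hat L_r=\hbar\,\partial/\partial x_r+\sum_{\alpha>0}\alpha_rv_\alpha[x]s_\alpha,
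\]
where $s_\alpha$ acts on $x$ only. For $g\ne1$ we claim that
\begin{equation}\label{rot}
 \sum_{\alpha,\bar\alpha>0,\ s_\alpha s_{\bar\alpha}=g}
 \langle\alpha,\bar\alpha\rangle\,v_\alpha[x]\,v_{\bar\alpha}[s_\alpha x]=0,
\end{equation}
where $\langle\ ,\ \rangle$ is the inner product or any skew form.

Only the pairs $(\alpha,\bar\alpha)$ and $(\bar\alpha,s_{\bar\alpha}\alpha)$,
taken up to signs, have a pole on the hyperplane
$\nu_\alpha(\alpha\cdot x+nt)=\pi ij$. There
$s_\alpha x=x+nt\alpha^\vee-\pi ij\alpha'^\vee$, and the last term is a period
whenever $c_\alpha(n,j)\ne0$. By (\ref{vper}) and (\ref{vres}), both products of
kernels have the residue
\[
 \tfrac12d_\alpha c_\alpha(n,j)\,e^{n(s_{\bar\alpha}\alpha)^\vee\cdot w}\,
 v_{\bar\alpha}[x].
\]
Since $\langle\alpha,\bar\alpha\rangle
+\langle\bar\alpha,s_{\bar\alpha}\alpha\rangle=0$, the sum (\ref{rot}) is entire
in $x$. It is periodic under $2\pi i\Lambda^*$. Under $x\mapsto x+\eta t$,
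$\eta\in Q^\vee$, it is multiplied by $e^{(g^{-1}\eta-\eta)\cdot w}$. For
generic $w$ all its Fourier coefficients must therefore vanish, which proves the
claim.

We have $[\partial_r,v_\alpha s_\alpha]
=\alpha_r(\partial_yv_\alpha+v_\alpha\partial_{\alpha^\vee})s_\alpha$. Together
with (\ref{rot}) and (\ref{vv}) this gives
\[
 [\hat L_r,\hat L_s]=0,\qquad
 \frac12\sum_r\hat L_r^2=\frac{\hbar^2}2\sum_r\partial_r^2-U+\hbar\hat M+C(w,t),
\]
where $\hat M=\frac12\sum_{\alpha>0}(\alpha\cdot\alpha)
(\partial_yv_\alpha)s_\alpha$. So the right hand side commutes with $\hat L_r$.
Divide the commutator by $\hbar$, replace $\hbar\partial/\partial x$ by
$\dot x$, and let $\hbar\to0$. In the matrix form (\ref{LM}) the result is
\[
 \dot x\cdot\partial_xL_r+\nabla U\cdot\partial_{\dot x}L_r=[L_r,M].
\]
By the heat equation, the explicit $t$-derivative of $L_r$ is
$\partial M/\partial w_r$. Hence $dL_r/dt-\partial M/\partial w_r=[L_r,M]$. Also
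$[L_r,L_s]=0$ and $\partial L_r/\partial w_s=\partial L_s/\partial w_r$. These
are the compatibility conditions of (\ref{lin}).

Finally, $L_r$ and $M$ are periodic under $2\pi iP$. For $\mu\in\Lambda$,
(\ref{vper}) gives
\begin{align*}
 e^{\mu\cdot X}L_r(w+t\mu)e^{-\mu\cdot X}&=L_r(w),\\
 e^{\mu\cdot X}M(w+t\mu)e^{-\mu\cdot X}&=M(w)-\sum_r\mu_rL_r(w)+\mu\cdot\dot X .
\end{align*}
The second assertion of the proposition follows by differentiation.

\section{Transport Matrix of the Rank One System}

Let $0<\re\sigma<1$, $K=K(\omega;k_0,k_1)$ and $k_\pm=(k_0\pm k_1)/2$. A
constant diagonal conjugation reduces (\ref{R0}) to the case $\zeta=1$. We
therefore consider
\[
 \frac{d\tilde Y_1}{d\omega}=-e^{\sigma\omega}\Bigl(K-\frac{k_0}2\Bigr)\tilde Y_2,
 \qquad
 \frac{d\tilde Y_2}{d\omega}=-e^{-\sigma\omega}\Bigl(K+\frac{k_0}2\Bigr)\tilde Y_1
\]
in the strip $0<\im\omega<\pi$. By continuity we may assume that $k_0$ and $k_1$
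are generic. The functions
$y_\pm=e^{\sigma\omega/2}\tilde Y_2\pm e^{-\sigma\omega/2}\tilde Y_1$ satisfy
\[
 \Bigl(\frac d{d\omega}\pm K\Bigr)y_\pm=\frac{\sigma\pm k_0}2\,y_\mp .
\]
Eliminating $y_-$ leads to a hypergeometric equation, with the solution
\[
 y_+=\Bigl(\sinh\frac\omega2\Bigr)^{-k_+}\Bigl(\cosh\frac\omega2\Bigr)^{-k_-}
 {}_2F_1\Bigl(\frac{\sigma-k_0}2,\frac{-\sigma-k_0}2;\frac12-k_+;
 -\sinh^2\frac\omega2\Bigr).
\]
Put
\[
 c_\pm(\sigma)=\frac{\Gamma(\frac\sigma2)\Gamma(\frac{\sigma+1}2)}
 {\Gamma(\frac{\sigma\pm k_0}2)\Gamma(\frac{\sigma+1\pm k_1}2)}.
\]
Then $c_+(\sigma)c_-(\sigma)=\Gamma_{\alpha,j}(\sigma)^{-1}$, and the reflection
formula gives
\[
 c_+(\sigma)c_-(-\sigma)=(1+k_0/\sigma)\,h(-\sigma).
\]

As $\re\omega\to+\infty$, every solution satisfies
\[
 y_+=\tilde Y_2(+\infty)\,e^{\sigma\omega/2}
 +\bigl((1+k_0/\sigma)\tilde Y_1(+\infty)+o(1)\bigr)e^{-\sigma\omega/2}.
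\]
For the hypergeometric solution, Gauss' connection formula shows that the two
coefficients are proportional to $c_-(\sigma)$ and $c_-(-\sigma)$. A second
solution is obtained by changing the signs of $k_0$, $k_1$ and $\tilde Y_1$. Up
to factors, the values of these two solutions at $+\infty$ are the columns of
\[
 E=\begin{pmatrix}h(-\sigma)/c_+(\sigma)&-h(\sigma)/c_-(\sigma)\\
 c_-(\sigma)&c_+(\sigma)\end{pmatrix},\qquad
 \det E=h(\sigma)+h(-\sigma)=2\cos\pi k_+ .
\]

The system is invariant under $\omega\mapsto e^{\pi i}\omega$ combined with the
interchange of $\tilde Y_1$ and $\tilde Y_2$. By their behaviour at $\omega=0$,
the two solutions are eigenvectors of this symmetry, with eigenvalues
$e^{-\pi ik_+}$ and $-e^{\pi ik_+}$. The transport from $+\infty$ to $-\infty$
is therefore
\[
 \begin{pmatrix}0&1\\1&0\end{pmatrix}E
 \begin{pmatrix}e^{-\pi ik_+}&0\\0&-e^{\pi ik_+}\end{pmatrix}E^{-1}
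 =\begin{pmatrix}c_+c_-&h(\sigma)-e^{\pi ik_+}\\
 h(-\sigma)-e^{\pi ik_+}&\dfrac{h(\sigma)h(-\sigma)}{c_+c_-}\end{pmatrix},
\]
where $c_\pm=c_\pm(\sigma)$. This is (\ref{R0}) with $\zeta=1$.

\end{document}
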